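\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\A{\mathbf{A}}
\def\E{\mathbf{E}}
\def\W{\mathrm{W}}
\def\S{\mathfrak{S}}
\def\PP{\mathcal{P}}
\def\CC{\mathcal{C}}
\def\JJ{\mathcal{J}}
\def\eps{\varepsilon}

\title{Unirationality of twisted del Pezzo surfaces of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

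\begin{document}

\begin{abstract}
This article deals with del Pezzo surfaces of degree one, ordinary or singular, over a field of characteristic different from $2$ and $3$.

We first show that when a pencil of plane cubics has a nodal or cuspidal member defined over the base field, every quadratic twist of its Jacobian surface is unirational.

We then restate this in terms of the Galois action: an ordinary surface with a singular anticanonical curve defined over the base field is unirational as soon as this action preserves a root subsystem of type $\A_8$. Over any infinite field, we realize every such action by a unirational surface. Over finite fields, the criterion holds with no lower bound on the cardinality, and applies to a minimal arithmetic type with trivial Brauer group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic different from $2$ and $3$, with separable closure $k_s$ and Galois group $\Gamma:=\Gal(k_s/k)$. A \emph{del Pezzo surface of degree one} over $k$ is a hypersurface
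\begin{equation}\label{weier}
X:\quad y^2=x^3+f(u,v)\,x+g(u,v)
\end{equation}
in $\P(1,1,2,3)$ with at most Du Val singularities, where $f$ and $g$ are forms of degrees $4$ and $6$. We call it \emph{ordinary} when it is smooth. For $d\in k^\times$, its \emph{twist} $X^d$ is obtained by replacing $y^2$ with $dy^2$.

For an ordinary surface, $\Gamma$ acts on the geometric Picard group through the Weyl group $\W(\E_8)$. When $k$ is finite, the conjugacy class of Frobenius is the \emph{arithmetic type} of $X$. Blache and Hallouin \cite{bh} have extended this notion to singular del Pezzo surfaces, and have shown that it still determines the zeta function. We are interested in another property that one hopes to read from the Galois action: the existence of a dominant rational map $\P^2\dashrightarrow X$ over $k$.

Over a finite field, ordinary del Pezzo surfaces of degree at least two are unirational \cite{manin,kollar,stva,fvl}. In degree one, Koll\'ar and Mella \cite{km} have treated the surfaces with a conic bundle. The first unirational examples of Picard rank one are recent, and due to Cheltsov, Loginov, Orlov and Prokhorov \cite{clop}. They are Jacobians of anticanonical pencils on del Pezzo surfaces of higher degree; for instance, the plane dominates the Jacobian of any pencil of cubics with smooth generic member. This construction does not survive a twist: in Picard rank one it forces the group $H^1(\Gamma,\Pic(X\otimes k_s))$ to be non zero, and we shall see that twisting can kill this group.

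Our first aim is to parametrize the twists. We set $k_d:=k[T]/(T^2-d)$.

\begin{theoremintro}\label{main}
Let $\PP$ be a pencil of plane cubics over $k$ with smooth generic member, and $X$ its Jacobian surface. Let $D$ be a geometrically integral member of $\PP$ defined over $k$, whose Hessian does not belong to $\PP$. For every $d\in k^\times$, there is a dominant rational map over $k$
\[
\Res_{k_d/k}(D\otimes k_d)\dashrightarrow X^d .
\]
When $D$ is singular, the condition on the Hessian always holds, and all the twists $X^d$ are unirational over $k$.
\end{theoremintro}

The surface $X$ may be singular here. For ordinary surfaces, the existence of the pencil can be read from the Galois action. The stabilizer of a root subsystem of type $\A_8$ in $\W(\E_8)$ is $\S_9\times\{\pm1\}$.

\begin{theoremintro}\label{types}
Let $X$ be an ordinary del Pezzo surface of degree one over $k$, such that $|-K_X|$ has a singular member defined over $k$. If $\Gamma$ preserves a root subsystem of type $\A_8$ in $\Pic(X\otimes k_s)$, then $X$ is unirational over $k$.

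When $k$ is finite, the condition on $\Gamma$ holds for the arithmetic type whose characteristic polynomial on $K_X^\perp$ is $\Phi_6\Phi_{18}$. The surfaces of this type have Picard rank one, and $H^1(\Gamma,\Pic(X\otimes k_s))=0$.
\end{theoremintro}

The closest earlier statement is due to Salgado and van Luijk \cite{svl}: over an infinite field, a nodal anticanonical curve defined over $k$ forces the rational points to be Zariski dense. They need no hypothesis on $\Gamma$, but they do not obtain a parametrization.

Our second aim is an inverse Galois problem for unirational surfaces.

\begin{theoremintro}\label{inverse}
\begin{itemize}
\item[1.] If $k$ is infinite, every continuous morphism $\Gamma\to\S_9\times\{\pm1\}$ is the Galois action of a unirational, ordinary del Pezzo surface of degree one over $k$.
\item[2.] If $k$ is finite, there is a unirational surface of type $\Phi_6\Phi_{18}$ over $k$.
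\item[3.] The unirational surfaces over $\Q$ with Galois group $\S_9\times\{\pm1\}$ are Zariski dense in the moduli space of del Pezzo surfaces of degree one. They have Picard rank one, and $H^1(\Gamma,\Pic(X\otimes\overline{\Q}))=0$.
\end{itemize}
\end{theoremintro}

These results do not settle the general question, whether every del Pezzo surface of degree one is unirational. Our proof of Theorem \ref{types} uses both the singular member and the subsystem $\A_8$, and we have not been able to remove either of them.

The idea is the following. The twist $X^d$ is dominated, through the difference map, by the threefold of pairs of points which are conjugate over $k_d$ and lie on the same member of $\PP$. This is a twisted form of one of the fiber products studied by Schoen \cite{schoen}. Sending a pair to the line that it spans gives a second fibration of this threefold, by curves of arithmetic genus one. The pairs lying on $D$ form a surface which is vertical for the first fibration, but horizontal for the second one. We move it with the group law of the second fibration, and we show that the new surface dominates $X^d$. Moving a multisection by the group law is a well known device (see for instance \cite{bt}); we use it in the elementary form of Fermat's method for the equation $w^2=\Delta(r)$, with $\Delta$ a quartic.

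The article has three sections. Section \ref{sec1} relates pencils of cubics to the Galois action. Section \ref{sec2} contains the construction and the proof of Theorem \ref{main}. We deduce the other two theorems in section \ref{sec3}.

\section{Del Pezzo surfaces of degree one and their twists}\label{sec1}

\subsection{Sections and roots}

Let $X$ be given by (\ref{weier}). Blowing up the point $u=v=0$ gives a rational elliptic surface $J\to\P^1$, whose fibers are the members of $|-K_X|$. The Bertini involution $y\mapsto -y$ is the inversion for the group law, and $X^d$ is the twist of $X$ by this involution and by the quadratic character $\chi_d$ of $k_d$.

Assume that $X$ is ordinary. Then all the fibers of $J$ are geometrically integral. We denote by $\Lambda$ the orthogonal of $K_X$ in $\Pic(X\otimes k_s)$, a root lattice of type $\E_8$; we have $\Pic(X\otimes k_s)=\Z K_X\oplus\Lambda$. We shall use the following standard facts \cite{shioda}:
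\begin{itemize}
\item[(i)] the $\Gamma$-module $\Lambda$ is isomorphic to the group of sections of $J\otimes k_s$;
\item[(ii)] every section is a $(-1)$-curve, and two sections are disjoint exactly when their difference is a root.
\end{itemize}
From (i), the Bertini involution acts on $\Lambda$ as $-1$. Thus passing from $X$ to $X^d$ multiplies the Galois action on $\Lambda$ by $\chi_d$.

A subsystem of type $\A_8$ consists of roots $e_i-e_j$, $1\leq i\neq j\leq 9$. It spans $\Lambda\otimes\Q$, and its automorphism group is $\S_9\times\{\pm1\}$. Both factors lie in $\W(\E_8)$, so this group is the stabilizer of the subsystem.

\subsection{A blow-up model}

\begin{definition}
Let $\PP$ be a pencil of plane cubics over $k$ with smooth generic member. The Jacobian of this member is the generic fiber of a geometrically rational elliptic surface. Its minimal Weierstrass equation has the form (\ref{weier}), and we call the corresponding surface $X$ the \emph{Jacobian surface} of $\PP$.
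\end{definition}

If $\PP$ has nine distinct base points and all its members are geometrically integral, then $X$ is ordinary. The nine exceptional curves are disjoint sections of the blow-up of $\P^2$. From (ii) their differences form a subsystem of type $\A_8$, and $\Gamma$ acts on it by permuting the base points.

Here is a converse. Twisting by translations is also used, for real surfaces, in \cite[Section 5]{clop}.

\begin{proposition}\label{model}
Let $X$ be ordinary, and assume that $\Gamma$ acts on $\Lambda$ through the Weyl group $\S_9$ of a subsystem of type $\A_8$. If $|-K_X|$ has a singular member defined over $k$, then $X$ is the Jacobian surface of a pencil of plane cubics over $k$ having a singular, geometrically integral member defined over $k$.
\end{proposition}

\begin{proof}
Consider the sections $P_i:=e_i-e_9$, $1\leq i\leq 9$, of $J\otimes k_s$. They are pairwise disjoint from (ii). For $\sigma\in\Gamma$ we have $\sigma(P_i)=P_{\sigma(i)}-P_{\sigma(9)}$, so that $c_\sigma:=P_{\sigma(9)}$ is a cocycle with values in $\Lambda$. Translations are automorphisms of $J\otimes k_s$, and we twist the Galois action by setting
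\[
\sigma\ast p:=\sigma(p)+c_\sigma .
\]
We get a smooth projective surface $J'\to\P^1$ over $k$, whose Jacobian fibration is $J$. Since $\sigma\ast P_i=P_{\sigma(i)}$, the union of the nine sections can be contracted over $k$. The result is a geometrically rational surface of degree $9$, that is a Severi--Brauer surface. Each fiber of $J'$ meets each contracted curve once, transversally, so it maps isomorphically onto an anticanonical curve.

The singular fiber of $J$ given by the hypothesis has a unique singular point, which is rational since it corresponds to a multiple root of a cubic polynomial. Translations fix this point, so it gives a rational point of $J'$. Thus the Severi--Brauer surface is $\P^2$, and the images of the fibers form the required pencil.
\end{proof}

\section{Construction of the parametrization}\label{sec2}

In this section we prove Theorem \ref{main}. We write the members of $\PP$ as $C_t:F_0+tF_1=0$, with $D=C_0$. We denote by $H$ the Hessian determinant of $F_0$, and we assume that it is not a linear combination of $F_0$ and $F_1$. We use affine coordinates $(\xi,\eta)$ on the plane, and keep the same letters for the dehomogenized forms.

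\subsection{Pairs of points on a line}\label{pairs}

Let $L$ be the line $\eta=m\xi+c$, with coordinate $\xi$, and set $f_i(\xi):=F_i(\xi,m\xi+c)$. The polynomial
\[
B(\xi,r):=\frac{f_0(\xi)f_1(r)-f_0(r)f_1(\xi)}{\xi-r}=B_2(r)\xi^2+B_1(r)\xi+B_0(r)
\]
has degree at most two in each variable. Thus $\Delta(r):=B_1(r)^2-4B_0(r)B_2(r)$ has degree at most four. To a solution $(r,w)$ of $w^2=\Delta(r)$ with $B_2(r)f_1(r)\neq0$, we associate the two points $p_\pm$ of $L$ with coordinates
\begin{equation}\label{twopoints}
\xi_\pm=\frac{-B_1(r)\pm w}{2B_2(r)} .
\end{equation}
Since $B(\xi_\pm,r)=0$, both lie on the member $C_t$ with $t=-f_0(r)/f_1(r)$.

Now let $(p,p')$ be the generic point of $D\times D$, and take for $L$ the line $(pp')$. We denote by $r_0$ the coordinate of its third point of intersection with $D$. Then $B(\xi,r_0)=f_1(r_0)f_0(\xi)/(\xi-r_0)$ has roots $\xi(p)$ and $\xi(p')$, and
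\[
w_0:=B_2(r_0)\,\bigl(\xi(p)-\xi(p')\bigr)
\]
satisfies $w_0^2=\Delta(r_0)$. We apply Fermat's method to this solution. Let $Q(r)$ be the polynomial of degree at most two such that
\[
Q(r_0)=w_0,\qquad Q(r)^2\equiv\Delta(r)\bmod (r-r_0)^3 .
\]
We denote by $r_1$ the fourth root of $\Delta-Q^2$, and we set
\[
w_1:=Q(r_1),\qquad t_1:=-f_0(r_1)/f_1(r_1).
\]

\begin{definition}\label{psi}
Let $p_\pm\in C_{t_1}$ be the points associated to $(r_1,w_1)$ by (\ref{twopoints}). We set
\[
\Psi(p,p'):=[p_+-p_-]\in\Pic^0(C_{t_1}).
\]
\end{definition}

We shall see in the next subsection that none of the denominators above vanishes, and that $t_1$ is not constant. Thus $\Psi$ is a rational map $D\times D\dashrightarrow X$ defined over $k$. Exchanging $p$ and $p'$ changes the signs of $w_0$, $Q$ and $w_1$, and leaves $L$, $r_0$, $r_1$ and $t_1$ unchanged. We deduce
\begin{equation}\label{odd}
\Psi(p',p)=-\Psi(p,p').
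\end{equation}

\subsection{Expansion along the diagonal}

Let $\overline{k}$ be an algebraic closure of $k$, set $\Omega:=\overline{k}(D)$, and denote by $z\in D(\Omega)$ the generic point, with first coordinate $\xi_z$.

The projection of $D$ from any point of $\P^2(\overline{k})$ has degree at most three, so it is separable. Therefore the tangent line $T$ to $D$ at $z$ contains no point of $\P^2(\overline{k})$. In particular
\begin{itemize}
\item[(a)] $T$ is not vertical, so that $\partial_\eta F_0(z)\neq0$ and $\xi-\xi_z$ is a local parameter on $D$ at $z$;
\item[(b)] $T$ does not meet $D$ at infinity, nor at a base point of $\PP$.
\end{itemize}
Recall that the following identity holds on $D$, for $F=F_0$:
\[
H=-4\bigl(F_{\xi\xi}F_\eta^2-2F_{\xi\eta}F_\xi F_\eta+F_{\eta\eta}F_\xi^2\bigr).
\]
For the restriction $f_0$ of $F_0$ to $T$, it reads
\begin{equation}\label{hess}
f_0''(\xi_z)=-\frac{H(z)}{4\,\partial_\eta F_0(z)^2}.
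\end{equation}
This is not zero, since $H$ is not a multiple of $F_0$.

From (a), there are unique points $p,p'\in D(\Omega[[\eps]])$ reducing to $z$, with $\xi(p)=\xi_z+\eps$ and $\xi(p')=\xi_z-\eps$. These two coordinates are algebraically independent over $\overline{k}$. Thus $(p,p')$ is a generic point of $D\times D$, and we may compute $\Psi$ there.

\begin{lemma}\label{expansion}
The construction of section \ref{pairs} is well defined at $(p,p')$. The points $p_\pm$ have coordinates in $\Omega[[\eps]]$ and reduce to $z$. Moreover
\[
\xi_+-\xi_-=-6\eps+O(\eps^2),\qquad
t_1=\frac{H(z)}{F_1(z)\,\partial_\eta F_0(z)^2}\,\eps^2+O(\eps^3).
\]
\end{lemma}

\begin{proof}
The line $L$ is defined over $\Omega[[\eps]]$ and reduces to $T$. From (b), the leading coefficient $a$ of $f_0$ is a unit, and so are $f_1(\xi_z)$ and $f_1(r_0)$. In the rest of the proof, congruences are modulo $\eps$. We have
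\[
f_0(\xi)\equiv a(\xi-\xi_z)^2(\xi-r_0),
\]
and $\xi_z-r_0$ is a unit from (\ref{hess}). It follows that $f_0'(r_0)$ and $b:=B_2(r_0)=af_1(r_0)$ are units. Note that $w_0=2b\eps$.

We first compute $\kappa:=\Delta'(r_0)$. From the identity $\Delta=(\partial_\xi B)^2-4B_2B$ at $\xi=\xi_z$, and from $B(\xi,r_0)\equiv b(\xi-\xi_z)^2$, we get $\kappa\equiv-4b\,\partial_rB(\xi_z,r_0)$. On the other hand $B(\xi_z,r)\equiv-f_0(r)f_1(\xi_z)/(\xi_z-r)$. Thus
\begin{equation}\label{kappa}
\kappa\equiv\frac{4b\,f_0'(r_0)\,f_1(\xi_z)}{\xi_z-r_0},
\end{equation}
and $\kappa$ is a unit.

We now rescale the variable by setting $r=r_0+(w_0^2/\kappa)R$. Then $\Delta/w_0^2$ is a polynomial in $R$ with coefficients in $\Omega[[\eps]]$, congruent to $1+R$. Truncating its square root, we obtain
\[
\frac{Q}{w_0}\equiv1+\frac R2-\frac{R^2}{8},\qquad
\frac{\Delta-Q^2}{w_0^2}\equiv\frac{R^3}{64}\,(8-R).
\]
Therefore the fourth root exists, and corresponds to some $R_1\in\Omega[[\eps]]$ with $R_1\equiv8$. We deduce $w_1/w_0\equiv1+4-8=-3$.

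Since $r_1\equiv r_0$ and $w_1\equiv0$, the elements $B_2(r_1)$ and $f_1(r_1)$ are units, and both $\xi_\pm$ reduce to the double root $\xi_z$. We have $\xi_+-\xi_-=w_1/B_2(r_1)$, which gives the first expansion. Finally $f_0(r_0)=0$, and (\ref{kappa}) yields
\[
\frac{t_1}{\eps^2}\equiv-\frac{f_0'(r_0)}{f_1(r_0)}\cdot\frac{32\,b^2}{\kappa}
\equiv-\frac{8a(\xi_z-r_0)}{f_1(\xi_z)}\equiv-\frac{4f_0''(\xi_z)}{F_1(z)} .
\]
The second expansion follows from (\ref{hess}).
\end{proof}

\begin{proposition}\label{dominant}
The rational map $\Psi:D\times D\dashrightarrow X$ is dominant.
\end{proposition}

\begin{proof}
We work over $\overline{k}$. Let $U$ be a neighbourhood of $t=0$ over which the members of $\PP$ are integral, and let $\CC\to U$ be the smooth locus of the family of the $C_t$. It is a torsor under the smooth group scheme $\JJ\to U$ with fibers $\Pic^0(C_t)$, and $\JJ$ is birational to $X$. Choose a local equation $\zeta$ for the zero section of $\JJ$ at $t=0$. The functions $t$ and $\zeta$ are local coordinates at this point.

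Consider the difference map $\delta:\CC\times_U\CC\to\JJ$. Near $(z,z)$, the diagonal has equation $\xi-\xi'=0$ from (a). Thus $\zeta\circ\delta=(\xi-\xi')h$ for a regular function $h$. Along the diagonal of the fiber $t=0$, the form $h\,d\xi$ is a non zero translation invariant differential on the smooth locus of $D$. Such a differential on an integral plane cubic is $\gamma\,d\xi/\partial_\eta F_0$ for some $\gamma\in\overline{k}^\times$. Setting $\zeta_1:=\zeta(\Psi(p,p'))$, we deduce from Lemma \ref{expansion}
\[
\zeta_1=-\frac{6\gamma}{\partial_\eta F_0(z)}\,\eps+O(\eps^2),\qquad
\frac{t_1}{\zeta_1^2}=\frac{H(z)}{36\gamma^2F_1(z)}+O(\eps).
\]

Assume that $\Psi$ is not dominant. Then there is a non zero polynomial $G$ with coefficients in $\overline{k}$ such that $G(t_1/\zeta_1^2,\zeta_1)=0$. Since $\zeta_1\neq0$, we can assume that $G$ is not divisible by its second variable. Setting $\eps=0$, we find that $H(z)/F_1(z)$ is algebraic over $\overline{k}$, so it is a constant $\lambda$. Now $H-\lambda F_1$ vanishes on the integral cubic $D$, and it must be a scalar multiple of $F_0$. This contradicts our assumption on $H$.
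\end{proof}

\subsection{Twisting}

It remains to discuss the singular members.

\begin{lemma}\label{singular}
Let $D$ be a singular, geometrically integral member of $\PP$ defined over $k$. Then $D$ is birational to $\P^1$ over $k$, and its Hessian does not belong to $\PP$.
\end{lemma}

\begin{proof}
The singular subscheme of $D$ has one geometric point, and length one or two. Since the characteristic is not $2$, this point is rational, and the projection from it is birational.

Over $\overline{k}$, we can choose homogeneous coordinates such that $F_0=x_1^2x_2-x_0^3-\alpha x_0^2x_2$. We get
\[
H=24x_0x_1^2+8\alpha x_1^2x_2-8\alpha^2x_0^2x_2 .
\]
The forms $F_0$ and $H$ are linearly independent, and both are singular at $(0:0:1)$. They cannot span a pencil with smooth generic member.
\end{proof}

We can now prove Theorem \ref{main}.

\begin{proof}
From (\ref{odd}), the map $\Psi$ is equivariant for the exchange of the factors on $D\times D$ and the Bertini involution on $X$. Twisting both sides by $\chi_d$, we get a rational map $\Res_{k_d/k}(D\otimes k_d)\dashrightarrow X^d$ defined over $k$. It coincides with $\Psi$ over $k_s$, so it is dominant from Proposition \ref{dominant}.

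When $D$ is singular, Lemma \ref{singular} shows that the construction applies, and that the source is birational to the Weil restriction of the affine line, which is the affine plane over $k$.
\end{proof}

Smooth members give a criterion for density.

\begin{corollary}
In the setting of Theorem \ref{main}, assume that $D$ is smooth and has a rational point. If its Jacobian $E$ and the twist $E^d$ both have infinitely many rational points, then $X^d(k)$ is Zariski dense.
\end{corollary}

\begin{proof}
The Weil restriction is an abelian surface isogenous to $E\times E^d$. Its rational points are dense, and so are their images.
\end{proof}

\section{Construction of unirational surfaces of given type}\label{sec3}

\subsection{Arithmetic types}

We begin with the proof of Theorem \ref{types}.

\begin{proof}
The Galois action is a morphism $\Gamma\to\S_9\times\{\pm1\}$, and its second component is $\chi_d$ for some $d\in k^\times$. The group $\Gamma$ acts on the lattice of $X^d$ through $\S_9$, and the singular fibers of $X^d$ lie over the same points of $\P^1$ as those of $X$. From Proposition \ref{model}, the surface $X^d$ is the Jacobian surface of a pencil with a singular, geometrically integral member defined over $k$. Since $X$ is a twist of $X^d$, it is unirational from Theorem \ref{main}.

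Assume now that $k$ is finite, and that Frobenius acts on $\Lambda$ by an element $w$ with characteristic polynomial $\Phi_6\Phi_{18}$. Then $-w$ has characteristic polynomial $\Phi_3\Phi_9$. There is only one such conjugacy class in $\W(\E_8)$, that of the $9$-cycles in $\S_9$ \cite{carter}. Thus $w$ preserves a subsystem of type $\A_8$. Finally we have $\det(1-w)=\Phi_6(1)\Phi_{18}(1)=1$. The kernel and the cokernel of $1-w$ vanish, so that $\Lambda^\Gamma=0$ and $H^1(\Gamma,\Lambda)=0$. The summand $\Z K_X$ does not contribute to $H^1$.
\end{proof}

\begin{remark}
Assume that an ordinary surface $X$ of Picard rank one is obtained as in \cite{clop}, from an anticanonical pencil on a del Pezzo surface of degree at least two. The blow-up $J'$ of the base points has Picard rank two \cite[Section 3]{clop}, and its two extremal rays give the fibration and the blow-down. A section defined over $k$ would span a third one. Thus $J'$ is a non trivial torsor under $J$ which splits over $k_s$, and $H^1(\Gamma,\Lambda)\neq0$. This is why that construction cannot reach the above type.
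\end{remark}

\subsection{Pencils containing a singular cubic}

We end with the proof of Theorem \ref{inverse}.

\begin{proof}
Let $A$ be an \'etale $k$-algebra of degree $9$. Assume that we are given $\theta\in A$ of trace zero, whose conjugates $\theta_1,\ldots,\theta_9$ are pairwise distinct, and such that no three of them have sum zero. Let $D$ be the cuspidal cubic $\eta=\xi^3$. The monomials of degree at most three in $\xi,\eta$ restrict on $D$ to the $\xi^i$ with $0\leq i\leq 9$, $i\neq8$. Thus there is a cubic $F_1$ over $k$ whose restriction to $D$ is the characteristic polynomial of $\theta$.

The pencil spanned by $D$ and $F_1$ has the nine distinct base points $(\theta_i,\theta_i^3)$. A member which is not geometrically integral would contain a line. This line would cut $D$ in three distinct base points, and the corresponding $\theta_i$ would have sum zero. Thus all the members are geometrically integral. The generic one is smooth, since there are no quasi-elliptic fibrations in our characteristics. The Jacobian surface $X$ is ordinary, and $\Gamma$ acts on $\Lambda$ through the morphism $\Gamma\to\S_9$ defined by $A$. The twist $X^d$ realizes the product of this morphism with $\chi_d$, and it is unirational from Theorem \ref{main}.

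It remains to find $\theta$. The conditions exclude finitely many hyperplanes of the space of elements of trace zero in $A\otimes k_s$. This proves the first assertion.

For the second one, we take $k=\F_q$, $A=\F_{q^9}$, and $d$ a non square. There are $q^8$ elements of trace zero, and at most $q^3$ of them have two equal conjugates. The subsets with three elements of $\Z/9\Z$ form ten orbits under translation, and each orbit contains a subset $\{0,i,j\}$ with $0<i<j\leq6$. The corresponding equation $\theta+\theta^{q^i}+\theta^{q^j}=0$ has at most $q^6$ solutions. Since $q\geq5$, we have $10q^6+q^3<q^8$, and $\theta$ exists. Frobenius acts on the lattice of $X^d$ as the opposite of a $9$-cycle.

For the last assertion, we take for $D$ the nodal cubic $x_0x_1x_2=x_0^3+x_1^3$, parametrized by $(s:s^2:1+s^3)$. The cubic forms restrict to the polynomials of degree at most $9$ in $s$ with the same coefficient in degrees $0$ and $9$. Thus an open set of the pencils containing $D$ is parametrized by the polynomials
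\begin{equation}\label{family}
s^9+a_8s^8+\cdots+a_1s+1 .
\end{equation}
A general complex del Pezzo surface of degree one has a nodal anticanonical curve, and all complex nodal cubics are projectively equivalent. From the proof of Proposition \ref{model}, where the base points avoid the node, the Jacobian surfaces of the family (\ref{family}) dominate the moduli space.

The variety $s_1\cdots s_9=-1$ is geometrically irreducible, so the generic polynomial (\ref{family}) has Galois group $\S_9$ over $\C(a_1,\ldots,a_8)$. Fix a non square $d\in\Q^\times$. From Hilbert's irreducibility theorem, the Galois group over $\Q(\sqrt d)$ is $\S_9$ for a Zariski dense set of $(a_i)\in\Q^8$. The corresponding surfaces $X^d$ are unirational, and have Galois group $G=\S_9\times\{\pm1\}$.

Since $G$ contains $-1$, we have $\Lambda^G=0$, and the inflation-restriction sequence for the subgroup $\{\pm1\}$ embeds $H^1(G,\Lambda)$ in $(\Lambda/2\Lambda)^{\S_9}$. The root lattice $\A_8$ has index three in $\Lambda$, so $\Lambda/2\Lambda$ is the module of vectors with sum zero in $\F_2^9$. It has no non zero invariant vector. We deduce $H^1(\Gamma,\Lambda)=H^1(G,\Lambda)=0$.
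\end{proof}

\begin{remark}
The pencil spanned by $x_1x_2^2-x_0^3$ and $x_0x_2^2+x_1^3+x_1^2x_2-x_2^3$ is considered in \cite[Section 4]{clop}, where its Jacobian is computed. Its first generator is a cuspidal cubic. From Theorem \ref{main}, for \emph{every} $d\in\Q^\times$ the surface
\[
d\,y^2=x^3+t^2(3-t)\,x+\tfrac14\,t\,(4t^4-23t^3-18t^2+t-4)
\]
is unirational over $\Q$. The case $d=1$ is the example given there.
\end{remark}

\end{document}
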